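\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\transp}{^{\mathsf{T}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\arccosh}{arccosh}

\title[A short proof of the gap theorem for the Dirac--Soler model]{A short proof of the gap theorem\\for the linearized 1D Dirac--Soler model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
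Let $L_0$ be the Dirac operator associated with a standing wave of frequency $\omega$ of the one-dimensional Soler model with nonlinearity $f(s)=s|s|^{p-1}$. Aldunate, Ricaud, and Stockmeyer proved that $-2\omega$ and $0$ are the only eigenvalues in the spectral gap of $L_0$ if and only if $p\geq1$. We give a short proof of this theorem. A single Darboux transformation removes these two eigenvalues, and the first integral of the stationary equation shows that the transformed scalar potential has the sign of $p-1$. Both implications then follow by expanding a square. We also recover their theorems on threshold eigenvalues and resonances for this model, and we compute to leading order the eigenvalue that leaves the threshold at $p=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the eigenvalues in the spectral gap of a Dirac operator that appears in the stability theory of the Soler model. Its purpose is to show that a known transition in their number is the change of sign of one explicit potential.

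Fix $m>0$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and set $D_m:=i\sigma_2\partial_x+m\sigma_3$. The Soler model in $1+1$ dimensions with power nonlinearity is
\[
	i\partial_t\psi=D_m\psi-f\bigl(\langle\psi,\sigma_3\psi\rangle_{\Cbb^2}\bigr)\sigma_3\psi\,,\qquad f(s)=s|s|^{p-1}\,,\quad p>0\,.
\]
For each $\omega\in(0,m)$ it has a standing wave $e^{-i\omega t}\phi_0(x)$ with real profile $\phi_0=(v,u)\transp$. Write $s:=v^2-u^2$ and $\kappa:=\sqrt{m^2-\omega^2}$. The profile is given by
\begin{equation}\label{profile}
	v>|u|\,,\qquad \frac uv=\frac{\kappa}{m+\omega}\tanh(p\kappa x)\,,\qquad s^p=\frac{(p+1)\kappa^2}{m+\omega\cosh(2p\kappa x)}\,;
\end{equation}
see, e.g., \cite[Section~5]{ARSV}. In particular, $\phi_0$ is smooth and decays exponentially, and $s$ is even and positive.

The linearization at this wave is built from the cases $\mu=0$ and $\mu=2$ of the self-adjoint operators
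\[
	L_\mu:=D_m-s^p\sigma_3-\omega-\mu Q\,,\qquad Q:=p\,s^{p-1}(\sigma_3\phi_0)(\sigma_3\phi_0)\transp\,,\qquad\mu\in\R\,,
\]
on $L^2(\R,\Cbb^2)$, with domain $H^1(\R,\Cbb^2)$. The stationary equation reads $L_0\phi_0=0$. Since $\sigma_1$ anticommutes with $L_0+\omega$, the eigenvalue $0$ is accompanied by the eigenvalue $-2\omega$. By Weyl's theorem, the spectrum of $L_0$ in the \emph{gap} $(-m-\omega,m-\omega)$ consists of eigenvalues. The endpoints of the gap are the \emph{thresholds}. A \emph{resonance} is a bounded distributional solution of the eigenvalue equation that is not square integrable.

For the one-dimensional nonlinear Schr\"odinger equation (NLS), the analogous operators are explicitly solvable, and their eigenvalues and resonances are known; see \cite[Lemma~9.1]{KS} and \cite[Section~3]{CGNT}. For the Soler model, Berkolaiko and Comech found threshold resonances of $L_0$ at $p=1$ \cite[Lemma~5.5]{BC}. Aldunate, Ricaud, Stockmeyer, and Van Den Bosch excluded eigenvalues in $(-2\omega,0)$ for all $p$, and all further eigenvalues in the gap for $p=1$ \cite[Theorem~1.3 and Lemma~6.2]{ARSV}. Aldunate, Ricaud, and Stockmeyer \cite{ARS} then treated every $p>0$. For recent results on the full, non-self-adjoint linearization with $p=1$ and $\omega$ close to $m$, see \cite{BCLM}.

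\subsection{Main results.}
Our main object is a new proof of \cite[Theorem~1]{ARS}.

\begin{theorem}[Eigenvalues in the gap]\label{thm:gap}
	Let $p>0$ and $\omega\in(0,m)$.
	\begin{enumerate}[label=(\arabic*)]
		\item If $p\geq1$, then $\sigma(L_0)\cap(-m-\omega,m-\omega)=\{-2\omega,0\}$.
		\item If $p<1$, then $L_0$ has a smallest positive eigenvalue $\lambda_+(p)$, which lies in $(0,m-\omega)$. The number $\lambda_-(p):=-2\omega-\lambda_+(p)\in(-m-\omega,-2\omega)$ is also an eigenvalue.
	\end{enumerate}
\end{theorem}

The proof in \cite{ARS} starts from the known results at $p=1$. It reaches $p>1$ by iterating the min--max principle for operators with a gap. For $p<1$ it combines this principle with an analysis of threshold solutions, a Bargmann bound, and a series of estimates on a truncated resonance.

The proof below works at a fixed $p$ and needs no prior information about $p=1$. From spectral theory it uses Weyl's theorem (a bounded potential vanishing at infinity does not change the essential spectrum) and the Rayleigh principle for the bottom of the spectrum of a Schr\"odinger operator.

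Next, we recover \cite[Theorems~2, 4, and~5]{ARS}.

\begin{theorem}[Solutions at the thresholds]\label{thm:thresholds}
	Let $p>0$, $\omega\in(0,m)$, and $\lambda=\pm m$.
	\begin{enumerate}[label=(\arabic*)]
		\item If $p>1$, then $L_0\Psi=(\lambda-\omega)\Psi$ has no non-zero bounded solution.
		\item For every $\mu\in\R$, the bounded solutions of $L_\mu\Psi=(\lambda-\omega)\Psi$ form a space of dimension at most one, and $\lambda-\omega$ is not an eigenvalue of $L_\mu$.
	\end{enumerate}
\end{theorem}

Finally, the method locates the eigenvalue $\lambda_+(p)$.

\begin{theorem}[Position of the first additional eigenvalue]\label{thm:position}
	Let $0<p<1$, $\omega\in(0,m)$, and $\beta:=\frac{1-p}{p}\arccosh(m/\omega)$. Then $\lambda_+(p)+\omega\geq m/\cosh\beta$. Moreover, as $p\nearrow1$ with $\omega$ fixed,
	\[
		\lambda_+(p)=m-\omega-\frac m2\arccosh^2\Bigl(\frac m\omega\Bigr)(1-p)^2+\bigO\bigl((1-p)^3\bigr)\,.
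	\]
\end{theorem}

\begin{remark*}\leavevmode
	\begin{enumerate}[label=\roman*)]
		\item Theorem~\ref{thm:position} sharpens the bounds that \cite[Proposition~8]{ARS} gives near $p=1$. It is remarked there that the order $(1-p)^2$ can be obtained by adapting the resolvent method of \cite{CS}.
		\item The paper \cite{ARS} also contains results on general rough potentials and on bifurcation from resonances at other exponents. We neither use nor reprove them.
	\end{enumerate}
\end{remark*}

\begin{notation*}
	The norm of $L^2(\R)$ is $\norm{\cdot}$, and integrals without limits are over $\R$. If $w$ is real and $w,w'$ are bounded, we consider $d=\partial_x+w$ on $H^1(\R)$. Its adjoint is $d^*=-\partial_x+w$ on $H^1(\R)$, and
	\begin{equation}\label{products}
		d^*d=-\partial_x^2+w^2-w'\,,\qquad dd^*=-\partial_x^2+w^2+w'
	\end{equation}
	are self-adjoint on $H^2(\R)$. We also apply these differential expressions to smooth functions outside $L^2(\R)$.
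\end{notation*}

\section{Strategy of the proofs \& the partner operator}\label{sec:strategy}

We first pass from $L_0$ to a scalar operator, and then remove the ground state of that operator.

\subsection{Reduction to a Schr\"odinger operator}
We use the change of basis from \cite[proof of Theorem~1.3]{ARSV}. Put $M:=m-s^p$ and $U:=(\sigma_1+\sigma_3)/\sqrt2$. Then $U=U^*=U^{-1}$ and
\begin{equation}\label{offdiag}
	U(L_0+\omega)U=\begin{pmatrix}0&a^*\\ a&0\end{pmatrix},\qquad a:=\partial_x+M\,.
\end{equation}
The square of this operator is $a^*a\oplus aa^*$. As $M$ is even, the reflection $x\mapsto-x$ conjugates $a^*a$ to $aa^*$. Moreover, $\sigma_1$ conjugates $L_0+\omega$ to its negative. Hence, for $\lambda\in\R$,
\begin{equation}\label{squaring}
	\lambda\text{ is an eigenvalue of }L_0+\omega\iff\lambda^2\text{ is an eigenvalue of }a^*a\,.
\end{equation}
The components $y:=v+u$ and $z:=v-u$ of $\sqrt2\,U\phi_0$ are positive, and $yz=s$. The stationary equation becomes
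\begin{equation}\label{system}
	y'+My=\omega z\,,\qquad -z'+Mz=\omega y\,.
\end{equation}

\subsection{Removal of the ground state}
Define
\begin{equation}\label{def:bcq}
	b:=\partial_x-\frac{y'}{y}\,,\qquad c:=\partial_x+m+q\,,\qquad\text{where}\quad q:=\frac{p-1}{p+1}\,s^p\,.
\end{equation}
The following proposition, proved in Section~\ref{sec:inversion}, is the core of the argument.

\begin{proposition}[Factorization]\label{prop:factorization}
	Let $p>0$ and $\omega\in(0,m)$. The coefficients of $a$, $b$, and $c$ are bounded with bounded derivatives, and
	\[
		a^*a=b^*b+\omega^2\,,\qquad c^*c=bb^*+\omega^2\,.
	\]
\end{proposition}

It reduces the problem to the \emph{partner operator} $c^*c$. Expanding the square of $ch=(h'+qh)+mh$ and using $\Re\int\bar h h'=0$, we find
\begin{equation}\label{square}
	\norm{ch}^2-m^2\norm{h}^2=\norm{h'+qh}^2+2m\int q|h|^2\,,\qquad h\in H^1(\R)\,.
\end{equation}
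The transition at $p=1$ is now visible, because $q$ has the sign of $p-1$.

\begin{remark*}
	Removing a ground state by exchanging two factors is the classical method of Darboux and Crum \cite{Darboux,Crum}; see also \cite{Deift}. It is applied to the linearized NLS in \cite[Section~3]{CGNT}. Its version for Dirac operators with a scalar potential, and the relation of that version to the squared operator, are also known \cite[Section~9]{NPS}. The inversion in the next section is an instance of that construction. What we add is that, at a Soler standing wave, the transformed potential is the function $q$ of \eqref{def:bcq}, so that \eqref{square} decides the problem.
\end{remark*}

\section{Inversion of the standing wave}\label{sec:inversion}

We prove Proposition~\ref{prop:factorization} by showing that $(1/y,1/z)$ solves \eqref{system} with $M$ replaced by $m+q$. The reason is the well-known first integral of the stationary equation, which we write as follows.

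\begin{lemma}[First integral]\label{lem:integral}
	On $\R$, we have
	\begin{equation}\label{integral}
		\omega\Bigl(\frac yz+\frac zy\Bigr)=2m-\frac{2s^p}{p+1}=M+(m+q)\,.
	\end{equation}
\end{lemma}

\begin{proof}
	By \eqref{system}, $s'=\omega(z^2-y^2)$ and $(y^2+z^2)'=2M(z^2-y^2)$. Thus $\omega(y^2+z^2)'=2(m-s^p)s'$. Since $y$ and $z$ vanish at infinity,
	\[
		\omega(y^2+z^2)=2ms-\frac{2s^{p+1}}{p+1}\,.
	\]
	Dividing by $s=yz$ gives the first equality. The second follows from the definitions of $M$ and $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factorization}]
	The functions $M$, $q$, and their derivatives are bounded by \eqref{profile}. The positive functions $y/z$ and $z/y$ are bounded by \eqref{integral}. Hence $y'/y=\omega z/y-M$ and $z'/z=M-\omega y/z$ are bounded, and so are $(z/y)'$ and $(y'/y)'$.

	Using \eqref{system} and then \eqref{integral}, we compute
	\[
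		c\,\frac1y=\frac{M+m+q}{y}-\frac{\omega z}{y^2}=\frac\omega z\,,\qquad
		c^*\frac1z=\frac{M+m+q}{z}-\frac{\omega y}{z^2}=\frac\omega y\,.
	\]
	So $c^*c-\omega^2$ annihilates $1/y$. The same is true of $bb^*$, because $b^*(1/y)=0$. By \eqref{products}, both operators have the form $-\partial_x^2+V$. Such an operator is determined by any positive function $h$ that it annihilates, since $V=h''/h$. Therefore $c^*c-\omega^2=bb^*$.

	Likewise, $a^*a-\omega^2$ annihilates $y$ by \eqref{system}, and $by=0$. Therefore $a^*a-\omega^2=b^*b$.
\end{proof}

\section{Eigenvalues in the gap}\label{sec:gap}

We first transfer the eigenvalue problem to the partner operator, and then conclude with \eqref{square}.

\begin{lemma}\label{lem:transfer}
	A real number $\lambda\neq\pm\omega$ is an eigenvalue of $L_0+\omega$ if and only if $\lambda^2$ is an eigenvalue of $c^*c$. Every eigenvalue of $c^*c$ is strictly larger than $\omega^2$.
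\end{lemma}

\begin{proof}
	The operators $b^*b$ and $bb^*$ have the same non-zero eigenvalues. Indeed, let $b^*b\xi=t\xi$ with $t\neq0$ and $\xi\neq0$, and put $h:=b\xi$. Then $b^*h=t\xi$, so that $h\neq0$, $h\in D(bb^*)$, and $bb^*h=th$. The converse is symmetric. The first claim now follows from \eqref{squaring} and Proposition~\ref{prop:factorization}.

	For the second claim, $c^*c-\omega^2=bb^*$ is non-negative. Its kernel is trivial, because the solutions of $b^*h=0$ are the multiples of $1/y\notin L^2(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
	(1) If $p\geq1$, then $q\geq0$, and \eqref{square} gives $c^*c\geq m^2$. By Lemma~\ref{lem:transfer}, $\pm\omega$ are the only eigenvalues of $L_0+\omega$ in $(-m,m)$, hence the only points of its spectrum there.

	(2) If $p<1$, then $-m<q<0$, since $s^p/(p+1)<m$ by \eqref{integral}. Take the usual trial function $h_\delta:=e^{-\delta|x|}$, for which $\norm{h_\delta'}^2=\delta$. By \eqref{square} and dominated convergence,
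	\[
		\lim_{\delta\searrow0}\Bigl(\norm{ch_\delta}^2-m^2\norm{h_\delta}^2\Bigr)=\int q\,(q+2m)<0\,.
	\]
	Thus $E:=\sqrt{\min\sigma(c^*c)}<m$. Since $q$ and $q'$ vanish at infinity, the essential spectrum of $c^*c$ is $[m^2,+\infty)$, so $E^2$ is its lowest eigenvalue. By Lemma~\ref{lem:transfer}, $E>\omega$, both $\pm E$ are eigenvalues of $L_0+\omega$, and there is no eigenvalue in $(\omega,E)$. The claim follows with $\lambda_\pm(p)=\pm E-\omega$.
\end{proof}

\begin{remark*}\leavevmode
	\begin{enumerate}[label=\roman*)]
		\item At $p=1$, the partner is the free operator $-\partial_x^2+m^2$. Its constant threshold solution gives the bounded solution $b^*1=-y'/y$ of $a^*a\xi=m^2\xi$. This accounts for the resonances found in \cite{BC}.
		\item Let $f$ be any nonlinearity satisfying \cite[Assumption~1.1]{ARSV}, let $\phi_0$ be the profile of \cite[Proposition~2.1]{ARSV}, and put $F(s):=\int_0^sf$. The same computation gives the factorization with $M=m-f(s)$ and $q=f(s)-2F(s)/s$. The conclusion of Theorem~\ref{thm:gap}(1) therefore holds whenever $sf(s)\geq2F(s)$ for $s>0$, for instance if $f$ is convex on $[0,+\infty)$. A similar combination of $f$ and $F$ occurs in the Darboux transform of the linearized NLS \cite{Rialland}.
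	\end{enumerate}
\end{remark*}

\section{Absence of threshold resonances and eigenvalues}\label{sec:thresholds}

Here we prove Theorem~\ref{thm:thresholds}. The first part comes from \eqref{square} and a cutoff. The second is the classical uniqueness argument for Jost solutions. All coefficients are smooth, so distributional solutions are smooth.

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}(1)]
	Let $\Psi$ be a bounded solution. As $L_0$ has real coefficients, we may assume that $\Psi$ is real. Write $U\Psi=(\xi,\eta)\transp$. By \eqref{offdiag}, $a\xi=\lambda\eta$ and $a^*\eta=\lambda\xi$. Hence $\xi'$ is bounded and $a^*a\xi=m^2\xi$. The function $h:=b\xi$ is therefore bounded, and Proposition~\ref{prop:factorization} gives $c^*ch=b\,a^*a\xi=m^2h$.

	For real $\chi\in C_c^\infty(\R)$, we thus have $(c^*c-m^2)(\chi h)=-\chi''h-2\chi'h'$. Applying \eqref{square} to $\chi h$ yields
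	\[
		2m\int q\chi^2h^2\leq\int\chi h\,(c^*c-m^2)(\chi h)=-\int\chi\,(\chi'h^2)'=\int(\chi')^2h^2\,.
	\]
	Take $\chi=\chi_0(\cdot/R)$ with $\chi_0=1$ on $[-1,1]$. The right-hand side is $\bigO(1/R)$ as $R\to+\infty$. Since $q>0$, it follows that $h=0$. Then $(m^2-\omega^2)\xi=b^*h=0$ and $\lambda\eta=a\xi=0$, so $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}(2)]
	By \eqref{integral}, $\omega|\phi_0|^2\leq ms$, so $|Q|\leq p(m/\omega)s^p$. Hence $L_\mu+\omega=D_m+V$ with $V$ smooth and exponentially decaying, which is all we use about $V$. Replacing $(\Psi,V)$ by $(\sigma_1\Psi,-\sigma_1V\sigma_1)$ if necessary, we may assume that $\lambda=m$. The equation for $\Psi=(\psi_1,\psi_2)\transp$ is then
	\[
		\psi_1'=-2m\psi_2+(V\Psi)_2\,,\qquad\psi_2'=-(V\Psi)_1\,.
	\]
	Let $\Psi$ be bounded. Then $\psi_2$ has a limit at $+\infty$, and this limit is zero because $\psi_1$ is bounded. Hence $|\psi_2(x)|\leq\int_x^\infty|V||\Psi|$. Consequently $\psi_1'$ is integrable at $+\infty$, and $\ell(\Psi):=\lim_{x\to+\infty}\psi_1(x)$ exists.

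	If $\ell(\Psi)=0$, then integrating both equations from $+\infty$ gives, for $R\geq0$,
	\[
		\sup_{[R,+\infty)}|\Psi|\leq\Bigl(2\int_R^\infty(1+mt)|V(t)|\di t\Bigr)\sup_{[R,+\infty)}|\Psi|\,.
	\]
	For large $R$ this forces $\Psi=0$ on $[R,+\infty)$, hence on $\R$ by uniqueness for linear differential equations. So the linear form $\ell$ is injective on the space of bounded solutions, which therefore has dimension at most one. A solution in $H^1(\R,\Cbb^2)$ is bounded and has $\ell(\Psi)=0$, so it vanishes.
\end{proof}

\section{Position of the first additional eigenvalue}\label{sec:position}

It remains to prove Theorem~\ref{thm:position}. Let $p<1$ and $E=\lambda_+(p)+\omega$. By Section~\ref{sec:gap}, $E^2-m^2$ is the minimum of the right-hand side of \eqref{square} over $h\in H^1(\R)$ with $\norm{h}=1$. By \eqref{profile}, $q$ is even and negative, and
\[
	-\int q=\frac{1-p}{p}\,\frac\kappa2\int\frac{\mathrm{d}t}{m+\omega\cosh t}=\frac{1-p}{p}\arccosh\Bigl(\frac m\omega\Bigr)=\beta\,.
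\]

\begin{proof}[Proof of Theorem~\ref{thm:position}]
	For the lower bound, put
	\[
		\rho(x):=1-\frac{1}{\cosh\beta}\exp\Bigl(2\int_0^xq\Bigr)\,.
	\]
	The exponent lies in $[-\beta,\beta]$, so $|\rho|\leq\tanh\beta$. Moreover, $2q=2q\rho-\rho'$. An integration by parts therefore turns the right-hand side of \eqref{square} into
	\[
		\norm{h'+qh}^2+2m\Re\int\rho\,\bar h\,(h'+qh)\geq-m^2\norm{\rho h}^2\geq-m^2\tanh^2(\beta)\norm{h}^2\,.
	\]
	Thus $E\geq m/\cosh\beta$, and in particular $E^2\geq m^2(1-\beta^2)$.

	For the upper bound, use $h_\delta=e^{-\delta|x|}$ again. We have $\norm{h_\delta}^2=1/\delta$, and $\int qh_\delta h_\delta'=0$ by parity. Since $1-2\delta|x|\leq h_\delta^2\leq1$,
	\[
		E^2-m^2\leq\delta^2+\delta\int(q^2+2mq)h_\delta^2\leq\delta^2-2m\beta\delta+\delta\int q^2+4m\delta^2\int|xq|\,.
	\]
	For $p\in[1/2,1)$, formula \eqref{profile} gives $|q(x)|\leq C\beta e^{-\kappa|x|}$ with $C$ depending only on $m$ and $\omega$. The choice $\delta=m\beta$ then yields $E^2\leq m^2(1-\beta^2)+\bigO(\beta^3)$. Together, the two bounds give $E=m-m\beta^2/2+\bigO(\beta^3)$, which is the stated expansion.
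\end{proof}

\end{document}
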